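\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cT{{\mathcal T}}
\def\cZ{{\mathcal Z}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{\indent Proposition}
\newtheorem{lem}{\indent Lemma}
\newtheorem{defin}{\indent Definition}
\newtheorem{ex}{\indent Example}
\newtheorem{rem}{\indent Remark}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{cor}{\indent Corollary}

\begin{document}

\title[Ideal glass transitions by random pinning]{Ideal glass transitions by random pinning: existence in dimension three and absence in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study equilibrium particle systems with finite range interactions in which a random fraction of the particles is pinned. Mean field theory predicts an ideal glass transition, at which the overlap jumps and the point-to-set length diverges. We prove that such a transition takes place in an explicit lattice model in every dimension $d\ge 3$, and that it cannot take place if $d\le 2$. We also show that the exponent of the point-to-set length always lies between $2/d$ and $1$, and that it equals $1$ in our model.
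\end{abstract}
\maketitle

\section{Introduction}
Let $\eta$ be the configuration of an infinite system of particles in $\R^d$ in thermal equilibrium. The particles may carry spins, they may be attached to a lattice, and they interact over a finite range. We give each particle $p$ an independent time $\tau_p$, uniform on $[0,1]$, and put
\begin{equation}\label{eq:pin}
\eta^c=\{p\in\eta:\ \tau_p\le c\},\qquad 0<c<1 .
\end{equation}
The particles of $\eta^c$ are {\it pinned}, and the others are left free to equilibrate again. This produces a {\it replica} $\eta'$, that is, a second sample from the conditional law of $\eta$ given $\eta^c$. If $Y$ counts the particles having prescribed spins in a small region, then the {\it overlap}
$$Q(c)=E\,[\,Y(\eta)\,Y(\eta')\,]$$
measures how well the pinned system remembers its initial configuration. Forcing the replica to agree with $\eta$ also outside a box of radius $L$ gives a larger overlap $Q_L(c)$. The difference $G(c,L)=Q_L(c)-Q(c)$ is the {\it point-to-set correlation}, and the scale $\xi(c)$ on which it decays is the {\it point-to-set length}, see Bouchaud and Biroli (2004) \cite{BB} and Montanari and Semerjian (2006) \cite{MS}.

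Cammarota and Biroli (2012, 2013) \cite{CB1,CB2} predicted that pinning can drive a liquid through an {\it ideal glass transition}: at some fraction $c_*$ the overlap jumps and $\xi$ diverges, although the law of $\eta$ does not depend on $c$ at all. This is a version of the random first order transition of Kirkpatrick, Thirumalai and Wolynes (1989) \cite{KTW} which can be reached in equilibrium. The question addressed in this paper is whether it exists for finite range interactions on a finite dimensional space, and in which dimensions.

The prediction rests on mean field theory and on an approximate renormalization group. Simulations in dimension three by Kob and Berthier (2013) \cite{KB} and Ozawa et al.\ (2015) \cite{OKIM} support it, and their interpretation has been debated, see Chakrabarty et al.\ (2015) \cite{CKD}. For planar plaquette models, Jack and Berthier (2012) \cite{JB} find only a crossover. The exponent $\nu$ in $\xi\approx(c_*-c)^{-\nu}$ is not agreed upon either: the scaling argument of \cite{KTW} leads to $\nu=2/d$, whereas an ordinary surface tension leads to $\nu=1$, see \cite{BB}. For spin systems, pinning amounts to observing the configuration through an erasure channel, and in this language a jump has been proved on sparse random graphs by M\'easson, Montanari and Urbanke (2008) \cite{MMU}. On amenable graphs, the information theoretic argument of El Alaoui and Montanari (2021) \cite{EM} shows that a distant boundary is irrelevant for {\it almost every} $c$. This leaves open precisely the existence of an exceptional value $c_*$. To our knowledge, no such value has been shown to exist for a finite range system on $\Z^d$ or $\R^d$, and no general theorem excludes it in the plane.

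Physicists compare the problem with the random field Ising model. In dimension two, independent disorder removes first order transitions, by the theorem of Aizenman and Wehr (1990) \cite{AW}. Rates are given by Aizenman and Peled (2019) \cite{AP} and Dario, Harel and Peled (2021) \cite{DHP}, and the hard-core lattice gas is treated by Ayuso Ventura et al.\ (2026) \cite{ACHP}. In dimension three, the Ising transition survives a weak random field, see Imbrie (1985) \cite{Imbrie}, Bricmont and Kupiainen (1988) \cite{BK} and Ding and Zhuang (2024) \cite{DZ}. These theorems do not cover pinning. The disorder $\eta^c$ is not independent, since it inherits the correlations of the Gibbs measure, and there is no spin flip which exchanges the liquid and the glass.

We show that the transition is possible if and only if $d\ge3$. Theorem \ref{theo:length} states that in any dimension a jump of $Q$ at $c_*$ forces
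\begin{equation}\label{eq:intro}
(c_*-c)^{-2/d}\ \ll\ \xi(c)\ \le\ C\,(c_*-c)^{-1}\qquad\mbox{as } c\uparrow c_* .
\end{equation}
The two bounds are incompatible if $d\le2$. Hence planar systems, including hard and soft discs at any density and temperature, have no transition, and their point-to-set correlation decays at a universal rate (Theorem \ref{theo:plane}). The upper bound in \eqref{eq:intro} comes from a point process version of the area theorem of Ashikhmin, Kramer and ten Brink (2004) \cite{AKB}, used in the spirit of \cite{EM}. For the lower bound we use the only independent noise at our disposal, namely the pinning times. In a box $\Lambda$ the threshold $c$ can be moved by $|\Lambda|^{-1/2}$ at a bounded cost in likelihood. This device is due to Chayes et al.\ (1986) \cite{CCFS}, and we combine it with a comparison of two scales, as is done in \cite{AP}.

The second part of the paper constructs, for every $d\ge3$, a translation invariant nearest neighbor model with finitely many spin values and no quenched disorder. Its Gibbs measure is unique and has no correlations at all beyond neighboring cells. Nevertheless its overlap jumps at $c_*=1/2$, and $\xi(c)$ is of exact order $(c_*-c)^{-1}$ (Theorem \ref{theo:glass}). The constraints of the model are linear equations over a finite field, and the missing spin flip is replaced by the passage from a subspace to its orthogonal complement, as in the duality of Forney (2001) \cite{Forney} for codes on graphs. Applying this duality inside a contour lets us run the Peierls argument of \cite{DZ}, together with the coarse graining of Fisher, Fr\"ohlich and Spencer (1984) \cite{FFS}. An effective Ising model arises in a related way in the random tensor networks of Hayden et al.\ (2016) \cite{Hayden}. Our model has hard constraints and is built for the purpose. We make no claim about hard spheres or Lennard-Jones mixtures in dimension three, nor about relaxation times or the unpinned case $c=0$.

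The text is arranged in the following way. Section \ref{sec:2} contains the assumptions, the proof of \eqref{eq:intro} and the results in dimension two. Section \ref{sec:3} introduces the lattice model and establishes its transition. Two technical proofs are postponed to the Appendix.

\section{Main assumptions and the point-to-set length}\label{sec:2}

\subsection{The pinned system}
Let $S$ be a Polish space of spins and $\eta$ a simple point process on $\R^d\times S$. The {\it cell} $x\in\Z^d$ is the set $(x+[0,1[^d)\times S$. For $\Lambda\subset\Z^d$ we denote by $\eta_\Lambda$ the restriction of $\eta$ to the cells of $\Lambda$, and by $|\eta_\Lambda|$ its number of particles. We put $\Lambda_L=\{-L,\ldots,L\}^d$, and $I(\cdot\,;\cdot)$ stands for mutual information.

\begin{ass}\label{ass:1}
The law of $\eta$ is invariant under the translations of $\Z^d$. There exists $\varrho<\infty$ such that for all finite $\Lambda$ and all $t\ge0$,
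$$E\,(1+t)^{|\eta_\Lambda|}\le e^{\varrho t|\Lambda|}.$$
\end{ass}

\begin{ass}\label{ass:2}
There exists $\kappa<\infty$ such that for all $L\ge0$,
$$I(\eta_{\Lambda_L};\eta_{\Lambda_L^c})\le\kappa\,(2L+1)^{d-1}.$$
\end{ass}

Assumption \ref{ass:2} is the usual area law for thermal states, compare Wolf et al.\ (2008) \cite{Wolf}. Let us check it in the cases of interest. We call $\eta$ {\it Markov with range} $r$ if, for finite $\Lambda$, the conditional law of $\eta_\Lambda$ given $\eta_{\Lambda^c}$ depends only on the cells within $\ell^\infty$-distance $r$ of $\Lambda$. The layer $B=\Lambda_L\setminus\Lambda_{L-r}$ has at most $2dr(2L+1)^{d-1}$ cells, and the Markov property gives
\begin{equation}\label{eq:layer}
I(\eta_{\Lambda_L};\eta_{\Lambda_L^c})=I(\eta_B;\eta_{\Lambda_L^c})\le I(\eta_B;\eta_{B^c}).
\end{equation}

\begin{ex}\label{ex:lattice}
Let $\eta$ be stationary and Markov, with $S$ finite and with $n$ particles at fixed positions in each cell. Then Assumption \ref{ass:1} holds with $\varrho=n$. Assumption \ref{ass:2} holds because \eqref{eq:layer} is at most $n|B|\log|S|$.
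\end{ex}

\begin{ex}\label{ex:fluid}
Let $\eta$ be a stationary Gibbs process with activity $z$, for a pair potential which has finite range, is bounded below and may take the value $+\infty$. Assumption \ref{ass:1} holds as soon as the $j$-th correlation function is bounded by $\varrho^j$ for all $j$. This is the case for nonnegative potentials, with $\varrho=z$, hence for all mixtures of hard or repulsive soft spheres of bounded radii. It is also the case for tempered Gibbs states of superstable potentials, by Ruelle (1970) \cite{Ruelle}.

Assumption \ref{ass:2} then follows. Indeed, given $\eta_{B^c}$, the law of $\eta_B$ has density $e^{-H_B}/Z_B$ with respect to the Poisson process of intensity $z$. Here $H_B$ is the energy of the pairs meeting $B$, in units of the temperature, and $Z_B\ge e^{-z|B|}$ because $B$ may be empty of particles. Mutual information is bounded by the mean relative entropy with respect to any fixed law. So \eqref{eq:layer} is at most $z|B|+E(-H_B)\le C|B|$, the last bound using the second moment of the number of particles in a cell.
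\end{ex}

We now fix a Borel subset $D$ of the cell $0$ and put $Y=\eta(D)$. With $\eta^c$ as in \eqref{eq:pin}, let
$$\cF_c=\sigma(\eta^c),\qquad \cG_{c,L}=\sigma(\eta^c,\eta_{\Lambda_L^c}).$$
The quantities of the Introduction are
$$Q(c)=E\big[E[Y|\cF_c]^2\big],\qquad Q_L(c)=E\big[E[Y|\cG_{c,L}]^2\big],$$
$$G(c,L)=Q_L(c)-Q(c)=E\big(E[Y|\cG_{c,L}]-E[Y|\cF_c]\big)^2,$$
and, for $\varepsilon>0$,
$$\xi_\varepsilon(c)=\inf\{L\ge1:\ G(c,L)\le\varepsilon\}.$$

\begin{defin}\label{def:transition}
A number $c_*\in\,]0,1[$ is a {\bf transition point} if $Q$ is discontinuous at $c_*$ for some choice of $D$.
\end{defin}

Clearly $Q_L(c)$ is nonincreasing in $L$. Let $c<c'$. Given $(\eta,\eta^{c'})$, the set $\eta^c$ is obtained by keeping each particle of $\eta^{c'}$ independently with probability $c/c'$. Thus $\eta^c$ adds no information on $\eta$ once $\eta^{c'}$ is known, and $Q$ and $Q_L$ are nondecreasing in $c$. For the same reason, conditioning a function of $\eta$ on $\cG_{c,L}$ is the same as conditioning it on $(\eta^c_{\Lambda_L},\eta_{\Lambda_L^c})$.

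Assumptions \ref{ass:1} and \ref{ass:2} are in force throughout this section. Unless otherwise stated, constants $C$ depend only on $d,\varrho$ and $\kappa$. Notice that every moment of $Y$ is bounded in terms of $\varrho$.

\subsection{An area inequality}
As $c$ grows, the pinned particles of a box collect information on its exterior. They do so at a rate governed by $G$ times the volume, while the total is bounded by the surface.

\begin{prop}\label{prop:area}
For all $L\ge1$ we have $\int_0^1G(c,L)^{3/2}dc\le C/L$. Consequently, for $0<c<c'<1$,
\begin{equation}\label{eq:area}
Q_L(c)\le Q(c')+C\,\big(L(c'-c)\big)^{-2/3}.
\end{equation}
\end{prop}

\begin{proof}
Let $\ell=\lfloor L/2\rfloor$, $\Lambda=\Lambda_\ell$ and $F(c)=I(\eta^c_\Lambda;\eta_{\Lambda^c})$. By the data processing inequality, $F$ is nondecreasing and $0\le F\le\kappa(2\ell+1)^{d-1}$. Since $\eta^c_\Lambda$ is an independent thinning of $\eta^{c+h}_\Lambda$, the chain rule gives
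$$F(c+h)-F(c)=I(\eta_\Lambda^{c+h};\eta_{\Lambda^c}\,|\,\eta^c_\Lambda).$$
This is the mean relative entropy between the conditional laws of $\eta^{c+h}_\Lambda$ given $\cG=\sigma(\eta^c_\Lambda,\eta_{\Lambda^c})$ and given $\cF=\sigma(\eta^c_\Lambda)$. For $x\in\Lambda$, let $A_x$ be the event that $\eta^{c+h}_\Lambda\setminus\eta^c_\Lambda$ consists of a single particle, lying in $D+x$. These events are disjoint. Relative entropy dominates the squared Hellinger distance, so that
\begin{equation}\label{eq:hell}
F(c+h)-F(c)\ge\sum_{x\in\Lambda}E\Big(\sqrt{P(A_x|\cG)}-\sqrt{P(A_x|\cF)}\Big)^2 .
\end{equation}
Write $\zeta=\eta\setminus\eta^c$ and $t=h/(1-c)$. Given $(\eta,\eta^c)$, the event $A_x$ has probability $\zeta(D+x)\,t(1-t)^{|\zeta_\Lambda|-1}$. Hence, as $h\downarrow0$, the two conditional probabilities in \eqref{eq:hell}, divided by $t$, converge in $L^1$ to
$$a_x=E[\zeta(D+x)|\cG]\quad\mbox{and}\quad b_x=E[\zeta(D+x)|\cF].$$
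At each point of differentiability we obtain $F'(c)\ge\sum_{x}Eu_x$, where $u_x=(\sqrt{a_x}-\sqrt{b_x})^2$.

Let $v_x=(\sqrt{a_x}+\sqrt{b_x})^2\ge u_x$. By H\"older's inequality,
$$E(a_x-b_x)^2=E\,u_xv_x\le E\,u_x^{2/3}v_x^{4/3}\le(Eu_x)^{2/3}(Ev_x^4)^{1/3}\le C(Eu_x)^{2/3}.$$
The pinned particles in $D+x$ are $\cF$-measurable, whence
$$a_x-b_x=E[\eta(D+x)|\cG_{c,\ell}]-E[\eta(D+x)|\cF].$$
Moreover $\Lambda\subset x+\Lambda_L$, which implies $\cF\subset\cF_c\subset\sigma(\eta^c,\eta_{(x+\Lambda_L)^c})\subset\cG_{c,\ell}$. By orthogonality of martingale increments and stationarity, $E(a_x-b_x)^2\ge G(c,L)$. We have shown that $|\Lambda|\,G(c,L)^{3/2}\le CF'(c)$ for almost all $c$. Integrating yields the first assertion, as $2\ell+1\ge L$.

In particular, some $s\in[c,c']$ satisfies $G(s,L)\le C(L(c'-c))^{-2/3}$. Then \eqref{eq:area} follows from $Q_L(c)\le Q_L(s)=Q(s)+G(s,L)$ and $Q(s)\le Q(c')$.
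\end{proof}

\subsection{Using the noise in the pinning times}
For $c,c'\in\,]0,1[$ we introduce
$$\chi_L=\chi_L(c,c')=\left[\exp\left(\frac{\varrho\,|\Lambda_L|\,(c-c')^2}{c(1-c)}\right)-1\right]^{1/2}.$$

\begin{lem}\label{lem:shift}
Let $\Psi=\psi(\eta,\eta^c_{\Lambda_L})$ be square integrable and let $\Psi'=\psi(\eta,\eta^{c'}_{\Lambda_L})$. Then $|E\Psi'-E\Psi|\le\chi_L\,\|\Psi\|_2$.
\end{lem}

\begin{proof}
Let $N=|\eta_{\Lambda_L}|$ and $j=|\eta^c_{\Lambda_L}|$. Then $E\Psi'=E\rho\Psi$ with $\rho=(\frac{c'}{c})^j(\frac{1-c'}{1-c})^{N-j}$. Given $\eta$, the variable $j$ is binomial, so $E\rho=1$ and
$$E\rho^2=E\Big(1+\frac{(c-c')^2}{c(1-c)}\Big)^N\le1+\chi_L^2$$
by Assumption \ref{ass:1}. We conclude with the Cauchy--Schwarz inequality.
\end{proof}

The lemma shows that $Q_L$ varies little on intervals much shorter than $L^{-d/2}$. The next estimate reaches any fixed multiple of $L^{-d/2}$, provided that $Q_L(c)$ is close to $Q_\ell(c)$ for some much smaller $\ell$.

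\begin{prop}\label{prop:window}
For all $c,c'\in\,]0,1[$ and $\ell\le L$,
\begin{equation}\label{eq:window}
Q_L(c')\ge Q_L(c)-C\chi_\ell-C\chi_L\,\big(Q_\ell(c)-Q_L(c)\big)^{1/4}.
\end{equation}
Moreover, $Q_L$ is continuous and $Q$ is left continuous on $]0,1[$.
\end{prop}

\begin{proof}
The variable $M_L=E[Y|\cG_{c,L}]$ is a function of $(\eta_{\Lambda_L^c},\eta^c_{\Lambda_L})$. Let $M_L'$ be the same function of $(\eta_{\Lambda_L^c},\eta^{c'}_{\Lambda_L})$. It is $\cG_{c',L}$-measurable, so
$$E(Y-M_L')^2\ge EY^2-Q_L(c'),\qquad\mbox{while}\qquad E(Y-M_L)^2=EY^2-Q_L(c).$$
We decompose
$$(Y-M_L)^2=(Y-M_\ell)^2+R,\qquad R=(M_\ell-M_L)(2Y-M_\ell-M_L).$$
The first term is a function of $(\eta,\eta^c_{\Lambda_\ell})$, and we apply Lemma \ref{lem:shift} to it in the box $\Lambda_\ell$. We apply the lemma to $R$ in the box $\Lambda_L$. This gives
$$E(Y-M_L')^2\le E(Y-M_L)^2+C\chi_\ell+\chi_L\|R\|_2 .$$
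By the Cauchy--Schwarz inequality and the bound on $EY^6$,
$$ER^2\le C\|M_\ell-M_L\|_2=C\,\big(Q_\ell(c)-Q_L(c)\big)^{1/2},$$
and \eqref{eq:window} follows. Taking $\ell=L$ and exchanging $c$ and $c'$ shows that $Q_L$ is continuous.

Finally, $Q(c)$ is the supremum of $E[2Y\psi(\eta^c_{\Lambda_L})-\psi(\eta^c_{\Lambda_L})^2]$ over all $L$ and all bounded $\psi$. Each of these expectations is continuous in $c$ by Lemma \ref{lem:shift}. Hence $Q$ is lower semicontinuous. Being nondecreasing, it is left continuous.
\end{proof}

\subsection{Divergence of the point-to-set length}

\begin{theo}\label{theo:length}
Suppose that Assumptions \ref{ass:1} and \ref{ass:2} hold, and let $c_*\in\,]0,1[$. Then
\begin{equation}\label{eq:jump}
J:=Q(c_*+)-Q(c_*-)=\lim_{L\to\infty}G(c_*,L).
\end{equation}
If $J>0$, then for every $0<\varepsilon<J$,
\begin{equation}\label{eq:bounds}
\lim_{c\uparrow c_*}\,(c_*-c)^{2/d}\,\xi_\varepsilon(c)=\infty\qquad\mbox{and}\qquad\limsup_{c\uparrow c_*}\,(c_*-c)\,\xi_\varepsilon(c)\le C\varepsilon^{-3/2}.
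\end{equation}
\end{theo}

\begin{proof}
Inequality \eqref{eq:area} gives $\lim_LQ_L(c_*)\le Q(c_*+)$. Conversely, $Q(c_*+)\le Q_L(c_*+)=Q_L(c_*)$ for each $L$. Since $Q(c_*)=Q(c_*-)$, this proves \eqref{eq:jump}.

For $c<c_*$, \eqref{eq:area} reads
$$G(c,L)\le Q(c_*)-Q(c)+C\big(L(c_*-c)\big)^{-2/3}.$$
As $Q(c)\to Q(c_*)$, we get the second part of \eqref{eq:bounds}.

To prove the first part, fix $b>0$ and take $L=\lceil b(c_*-c)^{-2/d}\rceil$. As $c\uparrow c_*$, the quantity $\chi_L(c_*,c)$ stays bounded by some $C_b$, and $\chi_\ell(c_*,c)\to0$ for fixed $\ell$. We use \eqref{eq:window} for the pair $(c_*,c)$, together with $Q(c)\le Q(c_*)$, and find
$$\liminf_{c\uparrow c_*}G(c,L)\ge J-C\,C_b\,\big(G(c_*,\ell)-J\big)^{1/4}.$$
The right hand side tends to $J$ as $\ell\to\infty$. Therefore $\xi_\varepsilon(c)>L$ for $c$ close to $c_*$, and $b$ was arbitrary.
\end{proof}

Definition \ref{def:transition} refers to one-particle observables only. The following statement, proved in the Appendix, shows that no long range order can hide in more complicated ones.

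\begin{prop}\label{prop:pure}
There are at most countably many transition points. If $c\in\,]0,1[$ is not one of them, then $E[\Psi|\cG_{c,L}]\to E[\Psi|\cF_c]$ almost surely as $L\to\infty$, for every integrable function $\Psi$ of $\eta$.
\end{prop}

\subsection{Absence of a transition in dimension two}

\begin{theo}\label{theo:plane}
Suppose that Assumptions \ref{ass:1} and \ref{ass:2} hold and that $d\le2$. Then there is no transition point, so the conclusion of Proposition \ref{prop:pure} holds for every $c\in\,]0,1[$. Moreover, for $0<a<1/2$ there is a constant $C$, depending only on $a,\varrho$ and $\kappa$, such that
\begin{equation}\label{eq:rate}
G(c,L)\le\frac{C}{(\log\log L)^{1/3}}\qquad\mbox{for all } c\in[a,1-a],\ L\ge3 .
\end{equation}
\end{theo}

\begin{proof}
The two statements in \eqref{eq:bounds} contradict each other when $2/d\ge1$. Hence $J=0$ for all $c_*$ and all $D$.

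We turn to the rate, and let the constants depend on $a$. Fix an integer $b>1/a$ and put $L_j=b^{2j}$. For $j\ge1$ take $\ell=L_{j-1}$, $L=L_j$ and $c'=c-b/L>0$. Since $|\Lambda_\ell|\le9\ell^2$ and $|\Lambda_L|\le9L^2$, we have $\chi_\ell\le C/b$ and $\chi_L\le e^{C_1b^2}$. By \eqref{eq:area}, $Q_L(c')\le Q(c)+Cb^{-2/3}$. Inserting this into \eqref{eq:window} yields
$$G(c,L_j)\le Cb^{-2/3}+Ce^{C_1b^2}\big(Q_{L_{j-1}}(c)-Q_{L_j}(c)\big)^{1/4}.$$
The differences on the right are nonnegative and their sum over $j$ is at most $EY^2$. So with $N=\lceil b^4e^{4C_1b^2}\rceil$, one of the first $N$ differences is at most $EY^2/N$. By monotonicity, $G(c,L)\le Cb^{-2/3}$ for all $L\ge b^{2N}$. Now $\log\log b^{2N}\le C_2b^2$. Given $L$, we choose $b=\lfloor(\log\log L/C_2)^{1/2}\rfloor$ and obtain \eqref{eq:rate}. If this $b$ does not exceed $1/a$, the trivial bound $G\le EY^2$ is enough.
\end{proof}

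Because \eqref{eq:rate} is uniform, the overlap cannot jump as a function of temperature or activity either, unless the unpinned system itself is discontinuous.

\begin{cor}
Let $d\le2$. Let $\eta^{(i)}$, $i\ge1$, and $\eta$ be Markov with a common range $r$ and satisfy Assumptions \ref{ass:1} and \ref{ass:2} with common constants. Suppose that $\eta^{(i)}_\Lambda\to\eta_\Lambda$ in total variation for each finite $\Lambda$, and that $c_i\to c\in\,]0,1[$. Then the corresponding overlaps satisfy $Q^{(i)}(c_i)\to Q(c)$.
\end{cor}

\begin{proof}
In view of \eqref{eq:rate}, it suffices to treat $Q_L$ for fixed $L$. By the uniform moment bounds we may also replace $Y$ by $Y\wedge N$. The Markov property shows that $Q_L(c)$ is then the supremum of $E[2(Y\wedge N)\psi-\psi^2]$ over functions $0\le\psi\le N$ of $(\eta_{\Lambda_{L+r}\setminus\Lambda_L},\eta^c_{\Lambda_L})$. This supremum is Lipschitz with respect to the total variation distance between laws of $(\eta_{\Lambda_{L+r}},\eta^c_{\Lambda_L})$, and these laws converge by hypothesis and Lemma \ref{lem:shift}.
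\end{proof}

\section{A glass transition in dimension $d\ge3$}\label{sec:3}
From now on $d\ge3$, and constants $C$ depend on $d$ only.

\subsection{The model}
Let $\F$ be the field with $q=23$ elements, let $k$ be a large integer and put $n=2dk$. We write $\langle\cdot,\cdot\rangle$ for the standard bilinear form on $\F^n$. Each cell $x$ contains $n$ particles, at fixed positions which are repeated periodically. The $i$-th particle has a spin
$$(a_{x,i},s_{x,i})\in S=\F^n\times\F .$$
The first constraint is that $a_{x,1},\ldots,a_{x,n}$ form a basis of $\F^n$. There is then a unique $y^x\in\F^n$ such that
\begin{equation}\label{eq:spins}
s_{x,i}=\langle a_{x,i},y^x\rangle,\qquad1\le i\le n .
\end{equation}
We cut $y^x$ into $2d$ blocks of length $k$, one for each edge of $\Z^d$ at $x$, in a fixed order of the directions. The second constraint is that neighboring cells attribute the same block $y_e\in\F^k$ to their common edge $e$. All configurations satisfying the two constraints have the same weight.

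The Gibbs measure is easy to describe. Choose all blocks $y_e$ and all ordered bases $(a_{x,i})_{i\le n}$ independently and uniformly, and define $\eta$ through \eqref{eq:spins}. Conditioning on $\eta_{\Lambda^c}$ fixes the bases outside $\Lambda$ and the blocks of the edges meeting $\Lambda^c$, and leaves the other variables independent and uniform. Thus the law of $\eta$ is the unique Gibbs measure, and $\eta$ is Markov with range $1$. By Example \ref{ex:lattice}, Assumptions \ref{ass:1} and \ref{ass:2} hold. Furthermore, $\eta_A$ and $\eta_B$ are independent whenever $A$ and $B$ are disjoint and not joined by an edge. As observable we take
$$Y=1_{\{s_{0,1}=0\}} .$$

\begin{theo}\label{theo:glass}
Let $d\ge3$, let $k$ be large enough and put $\varepsilon_0=q^{-n}/64$. Then $c_*=1/2$ is a transition point of the above model, with $Q(\frac12+)-Q(\frac12-)\ge\varepsilon_0$. Moreover, for every $0<\varepsilon<\varepsilon_0$,
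$$\frac1{20}\le\liminf_{c\uparrow1/2}\,(\tfrac12-c)\,\xi_\varepsilon(c)\le\limsup_{c\uparrow1/2}\,(\tfrac12-c)\,\xi_\varepsilon(c)<\infty .$$
\end{theo}

The small size of $\varepsilon_0$ only reflects our choice of $Y$. In Remark \ref{rem:frozen} we shall see that the density of frozen cells jumps from nearly $0$ to nearly $1$.

\subsection{Notations and duality}
The particles pinned in the cell $x$ determine $y^x$ up to an element of
$$U_x(c)=\{v\in\F^n:\ \langle a_{x,i},v\rangle=0\ \mbox{ for all $i$ with }\tau_{x,i}\le c\}.$$
These subspaces are i.i.d.\ and decrease with $c$. The dimension of $U_x(c)$ is binomial with parameters $n$ and $1-c$. Given its dimension, $U_x(c)$ is uniformly distributed. In particular,
\begin{equation}\label{eq:selfdual}
U_x(\tfrac12)^\perp\stackrel{\mathcal L}{=}U_x(\tfrac12).
\end{equation}

Let $U=(U_x)$ be any family of subspaces of $\F^n$, and let $A\subset\Z^d$ be finite. We write $\partial A$ for the set of edges having exactly one endpoint in $A$. If $z=(z_e)$ attributes an element of $\F^k$ to each edge meeting $A$, then $z^x\in\F^n$ denotes the list of its values on the edges at $x$. We introduce the vector spaces
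$$K_A(U)=\{z:\ z^x\in U_x\mbox{ for all }x\in A\},\qquad K_A^0(U)=\{z\in K_A(U):\ z=0\mbox{ on }\partial A\},$$
and the numbers
$$T_A(U)=\dim K_A(U)-\dim K^0_A(U),\qquad h_A(U)=\sum_{x\in A}\big(\dim U_x-\tfrac n2\big).$$
Elements of $K^0_A(U)$ are extended by zero to all edges. We fix a box $\Lambda=\Lambda_L$ and put
$$\Phi(U)=\dim K_\Lambda^0(U)-\tfrac12h_\Lambda(U).$$
Finally, $U^A$ is the family obtained by replacing $U_x$ by $U_x^\perp$ for all $x\in A$. In the analogy with the Ising model, $h$ is the random field, $\Phi$ is the logarithm of the partition function, and $U\mapsto U^A$ reverses the field in $A$.

\begin{lem}\label{lem:dual}
Let $A\subset\Lambda$, and suppose that all elements of $K^0_\Lambda(U)$ vanish on $\partial A$. Then
$$T_A(U)\le\tfrac k2|\partial A|+\Phi(U^A)-\Phi(U).$$
\end{lem}

\begin{proof}
The space $K_A(U)$ is the common kernel of the linear forms
\begin{equation}\label{eq:forms}
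z\mapsto\sum_{x\in A}\langle u_x,z^x\rangle,\qquad u_x\in U_x^\perp .
\end{equation}
Such a form vanishes identically if and only if the blocks of the $u_x$ are zero on $\partial A$ and the two blocks on each edge inside $A$ are opposite. As $\Z^d$ is bipartite, this means that
\begin{equation}\label{eq:relation}
u_x=(-1)^{x_1+\ldots+x_d}\,w^x\quad\mbox{for some }w\in K^0_A(U^\perp).
\end{equation}
The forms \eqref{eq:forms} therefore make up a space of dimension $\sum_{x\in A}(n-\dim U_x)-\dim K_A^0(U^\perp)$. There are $d|A|+\frac12|\partial A|$ edges meeting $A$, and $kd=n/2$. Hence
\begin{equation}\label{eq:dim}
\dim K_A(U)=\tfrac k2|\partial A|+h_A(U)+\dim K_A^0(U^\perp).
\end{equation}
By hypothesis, $K^0_\Lambda(U)=K^0_A(U)\oplus K^0_{\Lambda\setminus A}(U)$. On the other hand, $K^0_\Lambda(U^A)$ contains $K^0_A(U^\perp)\oplus K^0_{\Lambda\setminus A}(U)$, and $h_\Lambda(U^A)=h_\Lambda(U)-2h_A(U)$. It follows that
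$$\Phi(U^A)-\Phi(U)\ge\dim K^0_A(U^\perp)-\dim K^0_A(U)+h_A(U).$$
By \eqref{eq:dim}, the right hand side equals $T_A(U)-\frac k2|\partial A|$.
\end{proof}

\subsection{Fluctuations of the dimension}
Fix $c\le1/2$ and write $U=U(\frac12)$. Let $\nu_x=\dim U_x(c)-\dim U_x$ be the number of particles of the cell $x$ whose pinning time lies in $]c,\frac12]$. For each finite $A\subset\Z^d$ we put
$$\Delta_A=\Phi(U^A)-\Phi(U)+\sum_{x\in A}(\nu_x-E\nu_x).$$
We say that a random variable $X$ is {\it subgaussian with parameter} $v$ if $Ee^{\lambda X}\le e^{v\lambda^2}$ for all $\lambda\in\R$. By the Cauchy--Schwarz inequality, a sum of two such variables is subgaussian with parameter $4v$, whatever their dependence.

\begin{lem}\label{lem:conc}
For all finite sets $A$ and $A'$, the variable $\Delta_A-\Delta_{A'}$ is subgaussian with parameter $Cn|A\triangle A'|$.
\end{lem}

\begin{proof}
{\bf Step 1.} We freeze all subspaces except $U_x$, for one $x\in\Lambda$. Drop the constraint at $x$ from the definition of $K^0_\Lambda(U)$, and let $X\subset\F^n$ be the image of the resulting space under $z\mapsto z^x$. Up to an additive constant, $\Phi(U)$ equals $\dim(X\cap U_x)-\frac12\dim U_x$. Write $j=\dim U_x$ and
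$$\dim(X\cap U_x)=(\dim X+j-n)_++R,\qquad0\le R\le n .$$
Given $j$, a fixed nonzero vector belongs to $U_x$ with probability $(q^j-1)/(q^n-1)\le q^{j-n}$. So the conditional mean of the cardinality of $X\cap U_x$ is at most $1+q^{\dim X+j-n}$. This gives $Eq^R\le2$, hence $Ee^{R^2/n}\le2$, and $R-ER$ is subgaussian with parameter $Cn$. The remaining part of $\Phi(U)$ is a $\frac12$-Lipschitz function of the binomial variable $j$, to which the bounded differences inequality applies. Thus $\Phi(U)$ minus its mean over $U_x$ is subgaussian with parameter $Cn$, uniformly in the frozen subspaces.

{\bf Step 2.} Let $B=A\triangle A'$, and condition on the subspaces outside $B$. Reveal those in $B$ one at a time. By independence and Jensen's inequality, each increment of the Doob martingale of $\Phi(U)$ satisfies the bound of Step 1. Hence $\Phi(U)$ minus its conditional mean is subgaussian with parameter $Cn|B|$, for any value of the subspaces outside $B$.

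Now $U^A$ and $U^{A'}$ agree outside $B$. By \eqref{eq:selfdual}, each of them has on $B$ the same conditional law as $U$. Therefore $\Phi(U^A)$ and $\Phi(U^{A'})$ have the same conditional mean, and their difference is subgaussian with parameter $Cn|B|$. The same is true of the contribution of the $\nu_x$, which are independent binomial variables.
\end{proof}

Let $\cA$ be the collection of finite sets $A\ni0$ such that both $A$ and $\Z^d\setminus A$ are connected. The next lemma is the only place where $d\ge3$ is needed. It is the coarse graining estimate of \cite{FFS}, in the form used in \cite{DZ}. We include a proof in the Appendix.

\begin{lem}\label{lem:chain}
At most $e^{Cm}$ sets $A\in\cA$ satisfy $|\partial A|=m$. Moreover, for each $\delta>0$ there exists $t=t(d,\delta)$ with the following property. Let $(\Delta_A)$ be any process indexed by the finite subsets of $\Z^d$, such that $\Delta_\emptyset=0$ and each $\Delta_A-\Delta_{A'}$ is subgaussian with parameter $\sigma^2|A\triangle A'|$. Then
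$$P\big(\Delta_A\le t\sigma|\partial A|\mbox{ for all }A\in\cA\big)\ge1-\delta .$$
\end{lem}

\subsection{The Peierls estimate}
Over a finite field, a set $A$ may support solutions vanishing on $\partial A$ by accident, even when $T_A$ is far below its maximal value $k|\partial A|$. We first show that such accidents are rare. Let $\cE_A$ be the event that
\begin{enumerate}
\item for each $x\in A$ incident to $\partial A$, some $z\in K^0_A(U(c))$ has $z^x\ne0$, and
\item $T_A(U(c))\le\frac7{10}k|\partial A|$.
\end{enumerate}

\begin{lem}\label{lem:accident}
For every finite $A$ we have $P(\cE_A)\le2\,q^{-k|\partial A|/5}$.
\end{lem}

\begin{proof}
Given $U(c)$, choose $z$ uniformly in $K_A(U(c))$. For $e\in\partial A$ with endpoint $x\in A$, let $\hat z_e$ be the list of the values of $z$ on the edges at $x$ which do not belong to $\partial A$. Call $e$ {\it active} if $\hat z_e\ne0$. Let $\cZ$ be the set of those $z$ which vanish on $\partial A$ and have at least $\frac9{10}|\partial A|$ active edges. We estimate $P(z\in\cZ)$ in two ways.

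Suppose that $\cE_A$ occurs. By (2), $z$ belongs to $K^0_A(U(c))$ with conditional probability at least $q^{-7k|\partial A|/10}$. Given this, $z$ is uniform on $K^0_A(U(c))$. By (1), each $e\in\partial A$ is then inactive with probability at most $1/q$. By Markov's inequality, more than a tenth of the edges are inactive with probability at most $10/q\le1/2$. Hence
\begin{equation}\label{eq:lower}
P(z\in\cZ)\ge\tfrac12\,q^{-7k|\partial A|/10}\,P(\cE_A).
\end{equation}

Next, take linear maps $\Gamma_e$, $e\in\partial A$, with values in $\F^k$. Let $\Gamma z$ be obtained from $z$ by replacing $z_e$ by $z_e+\Gamma_e\hat z_e$ for all $e\in\partial A$. Each edge of $\partial A$ has only one endpoint in $A$. Therefore $(\Gamma z)^x=g_xz^x$ for certain invertible matrices $g_x$, $x\in A$, and $\Gamma$ maps $K_A(U(c))$ bijectively onto $K_A((g_xU_x(c))_x)$. The family $(g_xU_x(c))_x$ has the law of $U(c)$, so $\Gamma z$ has the law of $z$. This remains true if the $\Gamma_e$ are chosen uniformly at random, independently of each other and of $z$. In that case, given $z$, the values of $\Gamma z$ on the active edges are independent and uniform on $\F^k$. As $z$ and $\Gamma z$ have the same active edges,
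$$P(z\in\cZ)=P(\Gamma z\in\cZ)\le q^{-9k|\partial A|/10}.$$
Comparing with \eqref{eq:lower} proves the lemma.
\end{proof}

We call a cell $x\in\Lambda_L$ {\it mobile}, for the parameters $(c,L)$, if $z^x\ne0$ for some $z\in K^0_{\Lambda_L}(U(c))$. This property is preserved when $L$ increases or $c$ decreases. Two arrays of blocks which are both compatible with $\eta^c$ and with $\eta_{\Lambda_L^c}$ differ by an element of $K^0_{\Lambda_L}(U(c))$. So if $x$ is not mobile, then $y^x$ is determined by $\eta^c$ and $\eta_{\Lambda_L^c}$.

\begin{prop}\label{prop:peierls}
For every $\delta>0$ there exists $k_0(d,\delta)$ such that for $k\ge k_0$,
$$P(\mbox{the cell $0$ is mobile})\le\delta\qquad\mbox{whenever}\qquad0\le(\tfrac12-c)(2L+1)\le\tfrac1{10}.$$
\end{prop}

\begin{proof}
We have $k/\sqrt n\to\infty$ as $k\to\infty$. By Lemmas \ref{lem:conc} and \ref{lem:chain}, for $k$ large and uniformly in $c$ and $L$, the event
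\begin{equation}\label{eq:good}
\Delta_A\le\tfrac k{10}|\partial A|\quad\mbox{for all }A\in\cA
\end{equation}
has probability at least $1-\delta/2$.

Suppose that \eqref{eq:good} holds and that $0$ is mobile. Let $A$ be the connected component of $0$ in the set of mobile cells, together with the finite components of its complement. Then $A\in\cA$ and $A\subset\Lambda$. Each edge of $\partial A$ joins a mobile cell of $A$ to a cell which is not mobile or lies outside $\Lambda$. Hence all elements of $K^0_\Lambda(U(c))$ vanish on $\partial A$, and by restricting them to $A$ we see that condition (1) holds.

Since $K^0_\Lambda(U)\subset K^0_\Lambda(U(c))$, Lemma \ref{lem:dual} applies to $U=U(\frac12)$. Passing from $U$ to $U(c)$ raises $\dim K_A$ by at most $\sum_{x\in A}\nu_x$ and does not lower $\dim K^0_A$. Consequently,
$$T_A(U(c))\le T_A(U)+\sum_{x\in A}\nu_x\le\tfrac k2|\partial A|+\Delta_A+n(\tfrac12-c)|A| .$$
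A lattice line which meets $A$ contains at most $2L+1$ points of $A$ and at least two edges of $\partial A$. Summing over the $d$ directions gives $2d|A|\le(2L+1)|\partial A|$. The last term above is thus at most $\frac k{10}|\partial A|$, and with \eqref{eq:good} we obtain condition (2).

We have shown that $\cE_A$ occurs for some $A\in\cA$. By Lemmas \ref{lem:chain} and \ref{lem:accident}, this has probability at most $\sum_{m\ge1}2e^{Cm}q^{-km/5}$, which is less than $\delta/2$ for large $k$.
\end{proof}

\subsection{Discontinuity of the overlap}
Proposition \ref{prop:peierls} says that a frozen boundary freezes the origin. Read through \eqref{eq:selfdual}, it also says that the pinned particles alone do not.

\begin{proof}[Proof of Theorem \ref{theo:glass}]
Fix $\delta\le1/8$ and $k\ge k_0(d,\delta)$. To the particle $(x,i)$ we associate the linear form $y\mapsto\langle a_{x,i},y^x\rangle$ on arrays of blocks.

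{\bf Step 1.} Let $V'$ be the event that the form of the particle $(0,1)$ is not a finite linear combination of the forms of the other particles of $\eta^{1/2}$. Suppose that $V'$ fails and that $\tau_{0,1}\le\frac12$. Then for some $L$ a form \eqref{eq:forms}, with $A=\Lambda_L$ and $U=U(\frac12)$, vanishes identically, and $u_0\ne0$ because the $a_{0,i}$ are linearly independent. By \eqref{eq:relation}, some $w\in K^0_{\Lambda_L}(U^\perp)$ has $w^0\ne0$. The latter events increase with $L$, and each of them has probability at most $\delta$, by \eqref{eq:selfdual} and Proposition \ref{prop:peierls}. Since $V'$ is independent of $\tau_{0,1}$, we get $P(V')\ge1-2\delta$. Hence
\begin{equation}\label{eq:V}
V=V'\cap\{\tau_{0,1}>\tfrac12\}\quad\mbox{satisfies}\quad P(V)\ge\tfrac12-\delta .
\end{equation}

Let $\cH$ be the $\sigma$-field generated by all bases and all pinning times. The blocks $y_e$ are independent of $\cH$. Let $c\le\frac12$. On $V$, and given $\cH$, the value $s_{0,1}$ is uniform and independent of any finite family of pinned values $s_{x,i}$, hence of $\eta^c$. Therefore
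\begin{equation}\label{eq:liquid}
P(Y=0|\cF_c)\ge(1-\tfrac1q)P(V|\cF_c)\ge\tfrac12P(V|\cF_c).
\end{equation}
Let $\cH_c\subset\cH$ be generated by the positions and the vectors $a_{x,i}$ of the particles of $\eta^c$. We have $\cH_c\subset\cF_c\subset\cH_c\vee\sigma(y)$, and $y$ is independent of $\cH$. It follows that $P(V|\cF_c)=P(V|\cH_c)$.

{\bf Step 2.} Suppose that $0\le(\frac12-c)(2L+1)\le\frac1{10}$. Let $W\in\cH_c$ be the event that $0$ is not mobile, and let $W_0=W\cap\{y^0=0\}$. On $W$ the vector $y^0$ is determined by $\eta^c$ and $\eta_{\Lambda_L^c}$, so $W_0\in\cG_{c,L}$. Moreover $Y=1$ on $W_0$. By \eqref{eq:liquid}, \eqref{eq:V} and Proposition \ref{prop:peierls},
\begin{multline*}
E\big[1_{W_0}\big(E[Y|\cG_{c,L}]-E[Y|\cF_c]\big)\big]=E\big[1_{W_0}P(Y=0|\cF_c)\big]\\
\ge\tfrac12E\big[1_{W_0}P(V|\cH_c)\big]=\tfrac12q^{-n}P(V\cap W)\ge\tfrac18q^{-n}.
\end{multline*}
As $P(W_0)\le q^{-n}$, the Cauchy--Schwarz inequality gives
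\begin{equation}\label{eq:final}
G(c,L)\ge\varepsilon_0\qquad\mbox{whenever}\qquad0\le(\tfrac12-c)(2L+1)\le\tfrac1{10}.
\end{equation}

{\bf Step 3.} For $c=\frac12$, \eqref{eq:final} holds for all $L$. By \eqref{eq:jump}, the overlap jumps by at least $\varepsilon_0$. For $c<\frac12$ and $\varepsilon<\varepsilon_0$, \eqref{eq:final} implies $(\frac12-c)(2\xi_\varepsilon(c)+1)>\frac1{10}$, which is the lower bound on the length. The upper bound is contained in \eqref{eq:bounds}.
\end{proof}

\begin{rem}\label{rem:frozen}
Call the cell $0$ frozen if the conditional law of $y^0$ given $\eta^c$ is a point mass. The probability $\theta(c)$ of this event is nondecreasing in $c$. With $\delta$ and $k$ as above,
$$\theta(c)\le4\delta+e^{-n/8}\ \mbox{ for }c\le\tfrac12,\qquad\theta(c)\ge1-\delta\ \mbox{ for }c>\tfrac12 .$$
Indeed, at $c=\frac12$ the cell is not frozen on $V$. By \eqref{eq:V} and symmetry, for each $i$ the probability that it is frozen while $\tau_{0,i}>\frac12$ is at most $\delta$. We sum over $i$, and use that fewer than $n/4$ particles of the cell are free with probability at most $e^{-n/8}$. This gives the first bound. For $c>\frac12$, with probability at least $1-\delta$ the cell is mobile for no $L$. If $c$ is not a transition point, it is then frozen by Proposition \ref{prop:pure}. Such values of $c$ are dense, and the second bound follows by monotonicity.
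\end{rem}

\section*{Appendix}

\subsection{Proof of Proposition \ref{prop:pure}}
Let $\cT=\bigcap_L\cG_{c,L}$. This $\sigma$-field does not depend on the center of the boxes. By \eqref{eq:jump} and reverse martingale convergence, $Q$ is continuous at $c$ if and only if
\begin{equation}\label{eq:tail}
E[\eta(D)|\cT]=E[\eta(D)|\cF_c].
\end{equation}
The sets $D$ satisfying \eqref{eq:tail} form a monotone class, so it is enough to test a countable generating algebra. Each $Q$ is monotone and has countably many jumps. This proves the first assertion.

Suppose that $c$ is not a transition point, and let $\zeta=\eta\setminus\eta^c$. We claim that $E[\Psi|\cT]$ is almost surely equal to an $\cF_c$-measurable variable whenever
$$\Psi=\sum_{p_1,\ldots,p_j\in\zeta\ {\rm distinct}}g(p_1,\ldots,p_j,\eta^c),\qquad g\ge0\mbox{ measurable}.$$
For $j=1$ this follows from \eqref{eq:tail}, stationarity and a monotone class argument. For the induction step we use the identity
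\begin{equation}\label{eq:exchange}
c\,E\sum_{p\in\zeta}\phi(p,\eta^c,\eta)=(1-c)\,E\sum_{p\in\eta^c}\phi(p,\eta^c\setminus p,\eta),\qquad\phi\ge0,
\end{equation}
both sides of which equal $c(1-c)E\sum_{p\in\eta}\phi(p,\eta^c\setminus p,\eta)$.

Let $0\le H\le1$ be $\cT$-measurable. For each $L$ we can write $H=H_L(\eta^c,\eta_{\Lambda_L^c})$ with $0\le H_L\le1$. We put $H(\alpha,\eta)=\limsup_LH_L(\alpha,\eta_{\Lambda_L^c})$. By \eqref{eq:exchange},
$$E[H\Psi]=\frac{1-c}{c}\,E\sum_{p\in\eta^c}H(\eta^c\setminus p,\eta)\sum_{p_2,\ldots,p_j\in\zeta\ {\rm distinct}}g(p,p_2,\ldots,p_j,\eta^c\setminus p).$$
Enumerate the points $p$ of $\eta^c$ in an $\cF_c$-measurable way. Each factor $H(\eta^c\setminus p,\eta)$ is then $\cT$-measurable. By the induction hypothesis we may replace the inner sum by its conditional expectation $\tilde g(p,\eta^c)$ given $\cF_c$, which does not involve $H$. Using \eqref{eq:exchange} backwards, we arrive at
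$$E[H\Psi]=E\Big[H\sum_{p\in\zeta}\tilde g(p,\eta^c\cup p)\Big].$$
The case $j=1$ now proves the claim.

Let $0\le u\le1$ be supported in the cells of a finite set $\Lambda$. The product $\prod_{p\in\zeta}(1-u(p))$ expands into an alternating series of variables of the above type. The series converges in $L^1$, since $E2^{|\eta_\Lambda|}<\infty$. Such products determine the law of a point process. Hence $\zeta$ has the same conditional law given $\cT$ and given $\cF_c$, and reverse martingale convergence ends the proof. \hfill$\qed$

\subsection{Proof of Lemma \ref{lem:chain}}
{\bf Step 1.} Let $A\in\cA$ with $|\partial A|=m$. Then $\partial A$ is a minimal edge cutset, so it is connected when edges lying on a common plaquette are regarded as neighbors, see Tim\'ar (2013) \cite{Timar}. It also contains an edge of the first coordinate axis within distance $m$ of $0$. Going around a spanning tree, we find a lattice walk from $0$, of length at most $5m$, which visits the endpoint in $A$ of every edge of $\partial A$.

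For $j\ge0$, let $A_j$ be the union of the dyadic cubes of side $2^j$ which are at least half filled by $A$. Thus $A_0=A$. Let $R$ be one such cube, filled or not, or the union of two adjacent ones. The $\ell^1$ Poincar\'e inequality in $R$ reads
$$\min(|R\cap A|,|R\setminus A|)\le C2^j\,\#\{e\in\partial A:\ e\subset R\}.$$
Summing over single cubes gives $|A\triangle A_j|\le C2^jm$, whence
\begin{equation}\label{eq:incr}
|A_j\triangle A_{j+1}|\le C2^jm .
\end{equation}
Call two adjacent cubes a {\it boundary pair} if exactly one of them lies in $A_j$. For the union $R$ of such a pair, the above minimum is at least $2^{jd}/2$. So $R$ contains at least $2^{j(d-1)}/C$ edges of $\partial A$. An edge lies in at most $2d$ pairs, and the number of boundary pairs is therefore at most
$$N_j=\lfloor C_1m2^{-j(d-1)}\rfloor$$
for some constant $C_1\ge1$. The finite set $A_j$ is determined by its boundary pairs, and it is empty if $N_j=0$.

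Let $N_j\ge1$ and $A_j\ne\emptyset$. Each boundary pair contains a point of the walk, and is specified by this point and one of $2d$ directions. We list these points in the order of the walk, repeating the last one until there are $N_j$ of them. Their increments form a vector of $\Z^{dN_j}$ with $\ell^1$ norm at most $5m$. Since $m/N_j\le2\cdot2^{j(d-1)}$, the number of possible sets $A_j$ for given $m$ is at most
\begin{equation}\label{eq:count}
1+(2d)^{N_j}2^{dN_j}\binom{5m+dN_j}{dN_j}\le\exp\big(C(j+1)m2^{-j(d-1)}\big).
\end{equation}
For $j=0$ this is the first assertion of the lemma.

{\bf Step 2.} We have $\Delta_A=\sum_j(\Delta_{A_j}-\Delta_{A_{j+1}})$, the sum running over the indices with $N_j\ge1$. As $d\ge3$, these satisfy $2^j\le C\sqrt m$. If $\Delta_A>t\sigma m$, then for one of them the $j$-th term exceeds $t\sigma m/(2(j+1)^2)$. For a fixed pair $(A_j,A_{j+1})$, \eqref{eq:incr} shows that this has probability at most
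$$\exp\big(-t^2m2^{-j}(j+1)^{-4}/C\big).$$
By \eqref{eq:count} and $d\ge3$, there are at most $\exp(C(j+1)m4^{-j})$ such pairs. Moreover $(j+1)4^{-j}\le C2^{-j}(j+1)^{-4}$. So for $t$ large, the union over all pairs has probability at most
$$\exp\big(-t^2m2^{-j}(j+1)^{-4}/C\big)\le\exp\big(-t^2m^{1/4}/C\big),$$
with new constants. It remains to sum over the at most $C\log(m+1)$ values of $j$, and then over $m\ge1$. The resulting bound depends only on $t$ and $d$, and tends to $0$ as $t\to\infty$. \hfill$\qed$

\end{document}
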